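\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Wc}{\mathcal W}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[Maps preserving unit distance]{Continuous and analytic maps preserving unit distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rassias asked whether a continuous map $\R^n\to\R^m$, $m>n\ge 2$, can preserve
distance one without being isometric. We give smooth examples for every $n$, and
prove that there are no real analytic examples in any codimension. For continuous
examples defined on the plane, we show that the least possible $m$ is 6 or 7.
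\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem}
Call $(x,y)$ a {\em unit pair} if $|x-y|=1$, and call a map between subsets of
Euclidean spaces a {\em unit map} if it takes unit pairs to unit pairs.
The Beckman--Quarles theorem \cite{BQ} of 1953 says that, for $n\ge2$, every unit
map $\R^n\to\R^n$ is {\em isometric}, that is, preserves all distances.

This fails when the target is larger than the source.
Dekster \cite{D} found a non-isometric unit map $\R^2\to\R^6$, and there are similar
maps on every $\R^n$. One colours $\R^n$ so that no unit pair is monochromatic, and
sends the colours to the vertices of a regular simplex.
Such maps take finitely many values and are discontinuous.
The following question is due to Th.~M.~Rassias (see his surveys \cite{R99,R01}):
{\em is there a continuous unit map $\R^n\to\R^m$, $m>n$, that is not isometric?}
We answer it, and study how the answer depends on the regularity of the map and on $m$.

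The closest rigidity theorems that we know for $m>n$ impose conditions on two distances.
Bezdek and Connelly \cite{BC} proved that a map $\R^n\to\R^m$, $n\ge 2$, is isometric
if it does not increase a distance $c$ and does not decrease a distance $s$, where
$c/s<(\sqrt5-1)/2$; see also \cite{A}.
On the side of colourings, the plane is now known not to be five-colourable \cite{O},
and seven colours are needed if an interval of distances is forbidden \cite{V}.
These two results rule out certain examples, but do not apply to general unit maps.

\subsection{Examples of unit maps}
\label{s:ex}
The existence part of the answer is elementary.

{\em Smoothed colourings.}
Let $U_1,\dots,U_m$ be an open cover of $\R^n$ such that no $U_i$ contains a unit pair.
Take a smooth partition of unity $\psi=(\psi_1,\dots,\psi_m)$ subordinate to it, and put
$$
\varphi=\frac{\psi}{\sqrt2\,|\psi|}:\R^n\to\R^m.
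$$
If $|x-y|=1$, then $\varphi(x)$ and $\varphi(y)$ are orthogonal vectors of length
$1/\sqrt2$. Thus $\varphi$ is a $C^\infty$ unit map. It is bounded, hence not isometric.

For $n=2$, we can take $m=7$. In the standard seven-colouring of the tiling by regular
hexagons with side $0.4$, hexagons of the same colour are at least
$0.4(\sqrt{21}-2)>1.03$ apart. Let the $U_i$ be the open $0.01$-neighbourhoods of the
colour classes.
For any $n$, we can take $m=10^n$. Choose a maximal set of points with mutual distances
at least $0.45$. The open balls of radius $0.45$ about these points cover $\R^n$.
By comparing volumes, fewer than $10^n$ centres lie within $1.92$ of a given centre.
So we can colour the balls greedily with $10^n$ colours, in such a way that centres of
the same colour are more than $1.92$ apart.

{\em Embeddings.}
In both covers, no $U_i$ contains two points at a distance in $[1,1.01]$.
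Also, $|\varphi(x)-\varphi(y)|\le1$ for all $x,y$. It follows that
$$
f(x)=\bigl(\sqrt{0.99}\,x,\ 0.1\,\varphi(x)\bigr)
$$
is a non-isometric smooth embedding for which $|f(x)-f(y)|=1$ if and only if $|x-y|=1$.

{\em Analytic examples.}
A suitably parameterized circle is a non-isometric real analytic unit map $\R\to\R^2$.
For any $n$, a suitable constant multiple of $x\mapsto e^{-|x-\,\cdot\,|^2}$ is a
non-isometric real analytic unit map $\R^n\to L^2(\R^n)$.

\subsection{Main results}
Our first theorem shows that, for $n\ge2$ and finite $m$, there are no analytic
examples, even locally.

\begin{thm}
\label{t:an}
Let $n\ge2$, let $m$ be arbitrary, and let $\Omega\subset\R^n$ be a convex open set
of diameter greater than $1$. Every real analytic unit map $\Omega\to\R^m$ is isometric.
Moreover, a unit map $\R^n\to\R^m$ is isometric as soon as it is real analytic
near one closed segment of length $1$.
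\end{thm}

The second theorem shows that continuity suffices in low dimensions.

\begin{thm}
\label{t:five}
If $n\ge2$ and $m\le5$, then every continuous unit map $\R^n\to\R^m$ is isometric.
\end{thm}

Thus non-isometric continuous unit maps $\R^2\to\R^m$ exist for $m\ge7$ and do not
exist for $m\le5$. We have not been able to decide the case $m=6$.

Both proofs rest on Theorem \ref{t:sep}. It says that a bilinear relation between the
values of two continuous maps on unit pairs is always, on a smaller open set, a
consequence of a relation between rational maps.
The technique of combining duality and jets to get rationality along curves, and then
passing from separate to joint rationality, appears in Timorin \cite[Section 2]{T},
for smooth maps and straight lines. Related reflection arguments prove
algebraicity of holomorphic maps in CR geometry \cite{SS,Z}.
We need two further steps. One removes the smoothness assumption, and the other removes
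the square roots that arise because circles meet twice.

\paragraph{\em Organization of the paper.}
Section 2 contains Theorem \ref{t:sep} and the proof of Theorem \ref{t:an}.
Section 3 studies the rational relations that are possible in low dimensions.
Theorem \ref{t:five} is proved in Section 4.

\section{Rational families}

We write $C_x$ for the unit circle centred at $x\in\R^2$, and $S^1$ for the set of
unit vectors in $\R^2$. Put $X=\R\oplus\R^m\oplus\R$ and $N=m+2$. Define
\begin{gather*}
\sigma(s,\xi,t)=s,\qquad
Q\bigl((s,\xi,t),(s',\xi',t')\bigr)=2\langle\xi,\xi'\rangle-st'-ts',\\
B=\sigma\otimes\sigma+Q,\qquad \ell(\xi)=(1,\xi,|\xi|^2).
\end{gather*}
The form $Q$ is Lorentzian, of signature $(m+1,1)$, and $B$ is nondegenerate.
We have $Q(\ell(\xi),\ell(\xi'))=-|\xi-\xi'|^2$. Hence $f$ is a unit map if and only if
its {\em lift} $F=\ell\circ f$ satisfies
$$
B(F(x),F(y))=0\quad\text{for all unit pairs }(x,y).
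$$
The sign $\perp$ will refer to $B$, and the word {\em isotropic} to $Q$.

Let $K=\R(x_1,x_2)$. A {\em family} is a $K$-subspace $V\subset X\otimes K$.
It defines a rational map $x\mapsto V(x)$ to a Grassmannian of $X$.
Its {\em rank} $\rk V$ is its dimension over $K$.
A subspace $Z\subset X$ gives a {\em constant} family, also denoted by $Z$.
For a family $V$, let $\tilde V$ be the sum of its translates $V(\,\cdot+u)$ over all
$u\in S^1$. Define the {\em dual} and the {\em weight} of $V$ by
$$
V^*=\tilde V^\perp,\qquad \wt V=\rk\tilde V=N-\rk V^*.
$$
Families $V$ and $W$ are {\em adjacent} if $W\subset V^*$. This means that
$B(v(x),w(y))=0$ for all polynomial vectors $v\in V$, $w\in W$ and all unit pairs
$(x,y)$, so the relation is symmetric.
Hence $V\subset V^{**}$ and $V^{***}=V^*$.

Call $V$ {\em reflexive} if $V=V^{**}$. Dual families are reflexive, and so are
intersections of reflexive families. A constant family $Z$ is reflexive, with
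$Z^*=Z^\perp$. Note that
\begin{equation}
\label{e:mono}
\wt V<\wt L\quad\text{if $V$ is reflexive and $V\subsetneq L$},
\end{equation}
since $L^*=V^*$ would imply $L\subset V^{**}=V$.

Let $F$ be a continuous map from an open subset of $\R^2$ to $X\setminus0$.
We say that $F$ {\em belongs to $V$} on a set $S$ if $\lambda(x)F(x)=0$ for all $x\in S$
and all polynomial covectors $\lambda$ annihilating $V$. This is a closed condition on $x$.
On a nonempty open set $U$, there is a smallest family to which $F$ belongs: the
annihilator of all polynomial covectors that kill $F$ on $U$. (By continuity, if
$q\lambda$ kills $F$ for a nonzero polynomial $q$, then so does $\lambda$.)

A point $x$ is {\em regular} if this smallest family is the same for all nonempty open
subsets of some neighbourhood of $x$. We then call it the {\em hull} at $x$ and denote it
by $P_x$. Regular points form an open set, on which $P_x$ is locally constant. This set is
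dense, because inside any open set we can choose $U$ so as to minimize the rank.

We need a version of the classical theorem on separately rational functions; compare
\cite[Proposition 2.2]{T}.

\begin{lem}
\label{l:sep}
Let $h(s,t)$ be a function on an open rectangle that is rational of degree at most $d$
in each variable when the other is fixed. Then $h$ is rational on a smaller rectangle.
\end{lem}

\begin{proof}
Put $v(s,t)=(s^j,\ s^jh(s,t))_{0\le j\le d}\in\R^{2d+2}$. For fixed $t$, these vectors
span a proper subspace. Choose $t_0$ for which its dimension is maximal, and a basis
$v(s_i,t_0)$ of it. The vectors $v(s_i,t)$ remain a basis for $t$ near $t_0$, and they are
rational in $t$. Hence a nonzero polynomial covector $\lambda(t)$ annihilates $v(s,t)$
for all $s$ and all $t$ near $t_0$. This is a relation $p(s,t)+q(s,t)h(s,t)=0$ with
$(p,q)\ne(0,0)$, and therefore with $q\ne0$.
\end{proof}

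A {\em box} is a product $U\times U'$ of open subsets of $\R^2$ that contains a unit pair.

\begin{thm}
\label{t:sep}
Let $U\times U'$ be a box, and let $F:U\to X\setminus0$ and $G:U'\to X\setminus0$ be
continuous maps such that $B(F(x),G(y))=0$ for all unit pairs in the box.
Then, on some smaller box, $F$ and $G$ belong to adjacent families.
\end{thm}

\begin{proof}
Consider continuous fields of subspaces $\Vc(x)\ni F(x)$ and $\Wc(y)\ni G(y)$ of
constant dimensions, defined on the factors of a smaller box, such that
$\Vc(x)\perp\Wc(y)$ for unit pairs. The lines spanned by $F$ and $G$ are an example.
Choose the box and the fields so that $\dim\Vc+\dim\Wc$ is maximal.
We will shrink the box several times, always denoting it by $U\times U'$.

After any such shrinking, there is a point $x\in U$ such that $C_x$ meets $U'$ and
\begin{equation}
\label{e:span}
\sum_{y\in C_x\cap U'}\Wc(y)=\Vc(x)^\perp.
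\end{equation}
Indeed, take $x$ for which the left-hand side $H(x)$ has maximal dimension.
Then $H$ is a continuous field of constant dimension near $x$, and $H^\perp\supset\Vc$.
By maximality, $H^\perp=\Vc$. The same holds with the two factors interchanged.

{\em Step 1: smoothness.}
We use two standard facts about the Sobolev spaces $H^s(\R^2)$.
Convolution with arc length on $S^1$ maps $H^s$ to $H^{s+1/2}$, since the Fourier
transform of this measure is $O((1+|\omega|)^{-1/2})$.
For $s>0$, a smooth function of finitely many continuous functions of class $H^s_{loc}$
is again of class $H^s_{loc}$ \cite[Chapter 13, \S10]{Ta}.

Let $\Pi(y)$ be the Euclidean projection onto $\Wc(y)$, and suppose that
$\Pi\in H^s_{loc}(U')$. This is true for $s=0$.
Take $x_0$ satisfying \eqref{e:span}, and a basis of $\Vc(x_0)^\perp$ consisting of
vectors $w_i\in\Wc(y_i)$ with $y_i\in C_{x_0}\cap U'$.
Let $\chi_i\ge0$ be a smooth function supported close to $y_i$, with integral $1$ over
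$C_{x_0}$. Put
$$
g_i(x)=\int_{S^1}\chi_i(x+u)\,\Pi(x+u)w_i\,du\ \in\Vc(x)^\perp.
$$
These maps are continuous and of class $H^{s+1/2}$. If the supports are small, then
$g_i(x_0)$ is close to $w_i$, so the $g_i$ form a basis of $\Vc^\perp$ near $x_0$.
Thus $\Vc$ is of class $H^{s+1/2}_{loc}$ on a smaller box.
We repeat this argument finitely many times, alternating the factors.
By the Sobolev embedding theorem, we reach a box on which $\Vc$ and $\Wc$ have
frames of class $C^N$.

{\em Step 2: rationality on circles.}
Identify $\R^2$ with $\C$, and let $w_j(y)$ be a $C^N$ frame of $\Wc$.
For a unit pair $(x,y)$ and $0\le k\le N$, let $J_k(x,y)\subset\Vc(x)^\perp$ be the span of
the vectors
\begin{equation}
\label{e:jets}
\frac{d^l}{d\theta^l}\Big|_{\theta=0}w_j\bigl(x+e^{i\theta}(y-x)\bigr),\qquad l\le k.
\end{equation}
Shrink the box so that all $J_k$ have constant dimension and $U'$ is a disc.
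Since $J_0\ne0$, we have $J_k=J_{k+1}$ for some $k<N$.
Then $J_k(x,y)$ does not change as $y$ moves along the connected set $C_x\cap U'$.
So it contains the left-hand side of \eqref{e:span}. Therefore $J_k(x,y)=\Vc(x)^\perp$
for one unit pair, and hence for all unit pairs in the box.

For fixed $y$, the vectors \eqref{e:jets} are polynomials in $x$ of degree at most $l$.
Shrink the box so that fixed vectors among them form a basis, with a fixed nonzero
maximal minor. Let $h(x)$ be one of the corresponding affine coordinates of
$\Vc(x)^\perp$ in the Grassmannian. It is a ratio of two minors. So for every $y\in U'$,
the restriction of $h$ to $C_y\cap U$ is a ratio of polynomials of degree at most $N^2$.

{\em Step 3: rationality in the plane.}
Choose $x_0\in U$ and $y_1,y_2\in C_{x_0}\cap U'$, the three points not being collinear.
Put $a_0=x_0-y_2$, $b_0=x_0-y_1$ and $p=x_0-a_0-b_0$.
Unit vectors $(a,b)$ near $(a_0,b_0)$ are local coordinates for the point
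$$
x=p+a+b\in C_{p+a}\cap C_{p+b},
$$
and the centres $p+a$, $p+b$ lie in $U'$.
Use a rational parameter on $S^1$. By Step 2 and Lemma \ref{l:sep}, the function $h$ is
rational in $(a,b)$ on some open set. The vectors $a$ and $b$ are equal to
$$
\frac{x-p}2\Bigl(1\pm i\sqrt{\Delta_p}\Bigr),\qquad
\Delta_p=\frac{4-|x-p|^2}{|x-p|^2}.
$$
Hence $h\in K(\sqrt{\Delta_p})$ on some disc.
Repeat the argument inside this disc, with a point $p'\ne p$ close to $p$.
On a smaller disc we get
$$
h\in K(\sqrt{\Delta_p})\cap K(\sqrt{\Delta_{p'}}).
$$
These quadratic extensions are distinct, because the irreducible polynomial
$4-|x-p|^2$ occurs exactly once in $\Delta_p\Delta_{p'}$. So $h\in K$.

Treating in turn all coordinates of $\Vc^\perp$ and $\Wc^\perp$, we find a box on
which $\Vc$ and $\Wc$ are given by families $V$ and $W$.
For polynomial vectors $v\in V$ and $w\in W$, the function $B(v(x),w(y))$ vanishes on an
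open subset of the connected analytic manifold of all unit pairs.
Hence $V$ and $W$ are adjacent.
\end{proof}

\begin{prop}
\label{p:hull}
Let $f$ be a continuous unit map from an open subset of $\R^2$ to $\R^m$, and consider
the hulls of its lift $F$.
\begin{enumerate}
\item If regular points $x,y$ form a unit pair, then $P_x$ and $P_y$ are adjacent.
\item If a hull $P_x$ is adjacent to itself, then $f$ is isometric near $x$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from Theorem \ref{t:sep}, applied to small neighbourhoods of $x$ and $y$.

For (2), put $P=P_x$, and let $v=(0,\xi,t)\in P$ be a polynomial vector with first
coordinate zero. For a unit vector $u$, we have $\langle\xi(y),\xi(y+u)\rangle=0$
identically in $y$. The terms of highest degree show that $\xi=0$.
Since $\sigma(F)=1$, there is also a vector in $P$ with nonzero first coordinate.
Pairing it with $v$ gives $t=0$. So $\sigma$ is injective on $P$, and $\rk P=1$.
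Thus $f$ agrees near $x$ with a rational map $p$, and $|p(y+u)-p(y)|^2=1$ identically in
$y$, for every $u\in S^1$.

Take a point $y$ at which $p$ is defined, and put $c(t)=p(y+tu)$.
Since $|c(t+1)-c(t)|=1$, we can write $c(t)=at+b+r(t)$, where $|a|=1$ and $r(t)\to0$ as
$t\to\pm\infty$. Then
$$
|r(t+1)-r(t)|^2=-2\langle a,\ r(t+1)-r(t)\rangle.
$$
Sum this over a coset of $\Z$ containing no poles. The right-hand side telescopes to zero.
So $r$ is periodic, and hence $r=0$. As $y$ and $u$ are arbitrary, $p$ is isometric.
\end{proof}

Recall that an isometric map on an open subset of $\R^n$ is the restriction of an affine
isometric embedding.

\begin{lem}
\label{l:prop}
If a unit map $f:\R^n\to\R^m$, $n\ge2$, is isometric on a nonempty open set,
then it is isometric.
\end{lem}

\begin{proof}
We may assume that $\R^n\subset\R^m$ and that $f$ is the identity on an open set $U$.
Let $y$ be at distance $1$ from a point of $U$, and put $d=f(y)-y$.
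Then $|d|^2=2\langle d,u\rangle$ for all $u$ in an open piece of the unit sphere of $\R^n$.
This piece affinely spans $\R^n$, so the equation also holds for $u=0$, and $d=0$.
Such points $y$ form an open set, so we can iterate. Every point is reached in finitely
many unit steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:an}]
Let first $n=2$. By analyticity, all points of $\Omega$ are regular and have the same
hull. Since $\Omega$ contains a unit pair, Proposition \ref{p:hull} shows that the map is
isometric on an open set, and hence on $\Omega$.

For general $n$, choose a ball $U$ and a unit vector $u$ such that $U$ and $U+u$ lie in
$\Omega$. Given $x,x'\in U$, apply the case $n=2$ to a plane through $x$, $x'$ and $x+u$.
It shows that the map is isometric on $U$, and hence on $\Omega$.
The last assertion of the theorem now follows from Lemma \ref{l:prop}.
\end{proof}

\section{Families of small weight}

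A constant family has weight equal to its rank. For other reflexive families there is a gap.

\begin{lem}
\label{l:gap}
Let $V$ be a nonconstant reflexive family. Then $\wt V\ge\rk V+2$.
In the case of equality, each of $V$ and $V^*$ contains a constant subfamily of corank one.
\end{lem}

\begin{proof}
Put $r=\rk V$. The family $\tilde V$ is nonconstant, since otherwise $V^*$ and $V^{**}$
would be constant. For $u,u'\in S^1$, the points $x=y+u$ and $x'=y+u'$ lie on both $C_y$
and $C_{y'}$, where $y'=y+u+u'$. So, for generic $(y,u,u')$,
$$
V(x)+V(x')\subset\tilde V(y)\cap\tilde V(y').
$$
Each of the pairs $(x,x')$ and $(y,y')$ fills a set with nonempty interior in $\R^4$.
Hence, generically, $V(x)\ne V(x')$ and $\tilde V(y)\ne\tilde V(y')$. This gives
$$
r+1\le\dim\bigl(V(x)+V(x')\bigr)\le\wt V-1.
$$
If $\wt V=r+2$, then any two distinct values of $V$ meet in dimension $r-1$.
Subspaces with this property either lie in a common subspace of dimension $r+1$ or
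contain a common subspace of dimension $r-1$. The first case would give $\wt V\le r+1$.
The same applies to $V^*$, because $\wt V^*-\rk V^*=\wt V-\rk V$.
\end{proof}

Denote by $X_0$, $\sigma_0$, $Q_0$, $B_0$ the objects $X$, $\sigma$, $Q$, $B$ for $m=2$,
so that $\ell(x)\in X_0$ for $x\in\R^2$. A {\em M\"obius family} is a family spanned by
$A\ell(x)$, where $A:X_0\to X$ is linear and $Q(A\,\cdot,A\,\cdot)$ is a positive multiple
of $Q_0$. Such a map $A$ is injective.

\begin{lem}
\label{l:mob}
An isotropic reflexive family $P$ of rank one and weight at most three is either constant
or a M\"obius family.
\end{lem}

\begin{proof}
Suppose that $P$ is nonconstant. By Lemma \ref{l:gap}, its weight is three, and $P^*$
contains a constant family of rank $N-4$. So $P$ lies in a four-dimensional subspace of $X$.
This subspace contains independent isotropic vectors, so $Q$ is Lorentzian on it, and we
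may identify it with $(X_0,Q_0)$. Then $P$ is spanned by $\ell(\alpha(x))$, where
$\alpha$ is a rational map from $\R^2$ to $\R^2=\C$.

Complexify, treating $z=x_1+ix_2$ and $\bar z$ as independent coordinates.
We obtain a rational map $\Phi=(\alpha,\bar\alpha)$ from $\CP^1\times\CP^1$ to the quadric
$\{Q_0=0\}\cong\CP^1\times\CP^1$. The image of a generic circle $C_y$ spans the projective
plane $\tilde P(y)$, so it is a smooth conic. This conic varies with $y$. Hence $\Phi$ is
dominant, and its generic fibre is finite.

Two distinct points of $\C^2$ lie on at most two complex unit circles. Therefore a generic
unit circle through a generic point $x$ contains no other point of $\C^2$ from the fibre
through $x$. So $\Phi$ maps a generic circle $C_y$ birationally onto its image.
A smooth conic on the quadric projects isomorphically onto each factor. Thus $\alpha$ has
degree one on a generic $C_y$.

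The curves $C_y$, given by $(z-y)(\bar z-\bar y)=1$, have bidegree $(1,1)$ and no common
point in $\CP^1\times\CP^1$. Hence the degrees of $\alpha$ in $z$ and in $\bar z$ add up
to one. So $\alpha$ is a fractional linear function of $z$ or of $\bar z$, and such a map is
induced by a linear isometry of $Q_0$.
\end{proof}

Since $Q$ is Lorentzian, it does not vanish on any family of rank two.
Such a family therefore contains at most two isotropic families of rank one.

\begin{prop}
\label{p:cycle}
Let $W$ be a nonconstant reflexive family of weight at most five, and let $k\ge3$ be odd.
Let $P_i\subset W$, $i\in\Z/k$, be distinct isotropic families of rank one such that $P_i$
is adjacent to $P_{i+1}$ and is not adjacent to itself.
Then the lines $P_i(x)$ are defined and continuous on all of $\R^2$, and there is an index
$i$ such that $P_i(x)\ne P_j(x)$ for all $j\ne i$ and all $x\in\R^2$.
\end{prop}

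\begin{proof}
By Lemma \ref{l:gap}, we have $\rk W\le3$. The reflexive family $W\cap P_{i+1}^*$ contains
$P_i+P_{i+2}$ and does not contain $P_{i+1}$. So it equals $P_i+P_{i+2}$, and we have
$\rk W=3$ and $\wt W=5$. The isotropic families $P_{i-2}$, $P_i$, $P_{i+2}$ are distinct,
so $P_i=(P_{i-2}+P_i)\cap(P_i+P_{i+2})$ is reflexive too.
Applying \eqref{e:mono} twice, we get $\wt P_i\le3$.
By Lemma \ref{l:mob}, each $P_i$ is constant or M\"obius. This proves the first assertion.

By Lemma \ref{l:gap}, the family $W$ contains a constant family $Z$ of rank two.
As $W$ is nonconstant, every constant $P_i$ lies in $Z$.
If $P_i$ is a M\"obius family spanned by $A_i\ell$, then $W=Z+P_i$.
The subspace $Z+A_iX_0$ then contains the nonconstant family $\tilde W$ of rank five.
So it has dimension six, and $Z\cap A_iX_0=0$.
Consequently, if some $P_i$ is constant, its index has the required property.

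Assume now that all $P_i$ are M\"obius. Modulo $Z$, the maps $A_i$ are injective, and
the vectors $A_i\ell(x)$ span the same line for every $x$. The vectors $\ell(x)$ form a
connected spanning set of $X_0$, so an operator having all of them as eigenvectors is scalar.
We may therefore rescale the $A_i$ so that they coincide modulo $Z$.
Any two of them then agree on a plane in $X_0$, on which $Q_0\ne0$.
After a common rescaling, $Q(A_i\,\cdot,A_i\,\cdot)=Q_0$ for all $i$.

The polynomial $B(A_i\ell(x),A_{i\pm1}\ell(y))$ is divisible by $1-|x-y|^2$, and has
degree at most two in each of $x$ and $y$. Hence
\begin{equation}
\label{e:kappa}
B(A_i\,\cdot,A_{i\pm1}\,\cdot)=\kappa_\pm B_0
\end{equation}
for some constants $\kappa_\pm$ depending on $i$.
Fix $i$, and put
$$
A=A_i,\qquad \mu=\sigma\circ A,\qquad \zeta_\pm=A_{i\pm1}-A:X_0\to Z.
$$
Let $e=(0,0,1)\in X_0$ represent the point at infinity. We claim that $\mu(e)=0$.
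Suppose that $\mu(e)\ne0$.

First, $\zeta_+-\zeta_-$ has rank at most one. Indeed, the form
$B(A\,\cdot,(\zeta_+-\zeta_-)\,\cdot)$ is a multiple of $B_0$ and has rank at most two,
so it vanishes. On the other hand, $B_0(e,e)=0$ gives $B(Ae,\zeta_+e)=-\mu(e)^2\ne0$.
So the image of $\zeta_+-\zeta_-$ does not contain $\zeta_+e\in Z$.

Next, both maps $\zeta_\pm$ are onto $Z$. Otherwise one of them has a three-dimensional
kernel $R$. For $\xi\in R$, equation \eqref{e:kappa} reads
$$
(1-\kappa_\pm)\,Q_0(\xi,\cdot)=\kappa_\pm\sigma_0(\xi)\sigma_0-\mu(\xi)\mu.
$$
The right-hand side stays in a space of dimension at most two, so $\kappa_\pm=1$.
Evaluating at $e$, we get $\mu(\xi)=0$, and then $\sigma_0(\xi)=0$.
So $R=\ker\sigma_0\ni e$, which gives $\mu(e)=0$, contrary to the assumption.

Since $A$ and $A+\zeta_\pm$ both pull $Q$ back to $Q_0$, we have
$$
Q(A\xi,\zeta_\pm\xi')+Q(\zeta_\pm\xi,A\xi')+Q(\zeta_\pm\xi,\zeta_\pm\xi')=0.
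$$
Hence there are well-defined bilinear forms $\phi_\pm$ on $Z$ (as in Wall's description of
isometries \cite{W}) such that
$$
\phi_\pm(\zeta_\pm\xi,z)=Q(A\xi,z),\qquad \phi_\pm(z,z')+\phi_\pm(z',z)=-Q(z,z').
$$
These forms are nondegenerate. Indeed, if $\phi_\pm(\cdot,z)=0$, then $z$ is an isotropic
vector in the $Q$-orthogonal complement of $AX_0$, where $Q$ is positive definite.

The kernel of $\zeta_+-\zeta_-$ has larger dimension than that of $\zeta_+$. So
$\zeta_+\xi=\zeta_-\xi\ne0$ for some $\xi$. This vector lies in the kernel of the
skew-symmetric form $\phi_+-\phi_-$ on the plane $Z$. Therefore $\phi_+=\phi_-$, and
nondegeneracy gives $\zeta_+=\zeta_-$. This contradicts $P_{i+1}\ne P_{i-1}$ and proves
the claim.

By the claim, the isotropic vector $A_ie$ is a nonzero multiple of $(0,0,1)\in X$.
The identity $Q(A_ie,A_i\,\cdot)=Q_0(e,\cdot)$ then shows that $\sigma\circ A_i$ is a nonzero
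multiple of $\sigma_0$. Thus $P_i$ is spanned by $\ell(p_i(x))$ for an affine map
$p_i:\R^2\to\R^m$. Since $|p_i(x)-p_{i+1}(x+u)|=1$ for all $x$ and all $u\in S^1$, the maps $p_i$
have the same linear part. They are distinct, so no two of them agree at any point.
\end{proof}

\section{Maps to five-dimensional space}

Throughout this section, we suppose that $f:\R^2\to\R^5$ is a continuous unit map that is
not isometric, and $F$ is its lift. Thus $N=7$.
By Proposition \ref{p:hull} and Lemma \ref{l:prop}, {\em no hull is adjacent to itself}.

Circles and lines in $\R^5$ are given by equations that are linear in $\ell(\xi)$.
So if $F(S)$ spans a space of dimension at most three, then $f(S)$ lies in a circle or a line.

\begin{lem}
\label{l:two}
If $a\ne a'$ are sufficiently close, then $F(C_a\cup C_{a'})$ spans a space of dimension
at least four.
\end{lem}

\begin{proof}
Suppose that $f(C_a\cup C_{a'})$ lies in a circle or a line $\gamma$.
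We will show that $f(C_a)$ is finite. Then $f$ is constant on $C_a$, which is impossible
because $C_a$ contains unit pairs.
If $\gamma$ is a line, it has at most two points at distance $1$ from $f(a)$, and we are done.

Let $\gamma$ be a circle. A point $z\in C_a\cup C_{a'}$ is at distance $1$ from two points
$y_\pm(z)\in C_a$, whose polar angles about $a$ are
$$
\arg(z-a)\pm\arccos\bigl(|z-a|/2\bigr).
$$
Since $C_a\cup C_{a'}$ is connected, $f(y_\pm(z))=R_\pm f(z)$ for fixed rotations $R_\pm$
of $\gamma$. If $a'$ is close to $a$, then the restrictions of $y_\pm$ to each of the two
circles are orientation preserving homeomorphisms onto $C_a$.
Let $\rho$ and $g$ be the self-maps $y_+\circ y_-^{-1}$ of $C_a$ obtained from $C_a$ and from
$C_{a'}$, respectively. Then $f\circ\rho=R_+R_-^{-1}\circ f=f\circ g$ on $C_a$.
So $f|_{C_a}$ is invariant under $h=g\circ\rho^{-1}$.

The map $\rho$ is the rotation through $2\pi/3$. Hence $g$ and $\rho$ agree at $y_-(z)$,
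$z\in C_{a'}$, exactly when $|z-a|=1$. Thus $h$ has exactly two fixed points.
Every orbit of $h$ converges to one of them, so $f$ takes at most two values on $C_a$.
\end{proof}

For $0<|a-a'|<0.1$, we call the connected open set
$$
\Lambda=\{y:\ |y-a|<1<|y-a'|\}
$$
a {\em crescent}. A {\em walk} is a finite sequence of points in which consecutive points
form unit pairs.

\begin{lem}
\label{l:walk}
A crescent contains a unit pair, and any two of its points are joined inside it by a walk
with an even number of steps.
\end{lem}

\begin{proof}
Let $t,t'$ be the two points of $C_a\cap C_{a'}$, and let $c$ be their midpoint.
For $y\in\Lambda$, we have
$|y-t|^2+|y-t'|^2=2|y-c|^2+2|t-c|^2>2$. Since $t,t'\in\overline\Lambda$ and $\Lambda$ is
connected, $C_y$ meets $\Lambda$.
Choose non-parallel unit vectors $u,u'$ with $y+u,\ y+u'\in\Lambda$.
For unit vectors $v,v'$ close to $u,u'$, the walk from $y$ with steps $u,-v,u',-v'$ stays
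in $\Lambda$. The endpoints of these walks fill a neighbourhood of $y$.
So the classes of points joined by even walks are open, and there is only one class.
\end{proof}

\begin{prop}
\label{p:cres}
Let $E\subset\R^2$ contain a connected set with more than one point.
Let $L$ be a family of rank at least two that contains a nonconstant reflexive family.
Then $F$ does not belong to $L^*$ on $E+S^1$.
\end{prop}

\begin{proof}
Suppose that it does, and put $W=L^*$. Lemma \ref{l:gap} and \eqref{e:mono} give
$\wt L\ge4$, so $\rk W\le3$. Also, $\wt W=7-\rk L^{**}\le5$.
Take close distinct points $a,a'$ of the connected set.
By Lemma \ref{l:two}, the family $W$ is nonconstant.
For $y$ in the corresponding crescent $\Lambda$, the circle $C_y$ separates $a$ from $a'$
and hence meets $E$. So $\Lambda\subset E+S^1$.

Consider the graph whose vertices are the hulls at regular points of $\Lambda$, and whose
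edges are given by adjacency. All its vertices lie in $W$, and it has no loops.
Any walk in $\Lambda$ can be translated slightly so that all its points become regular.
By Lemma \ref{l:walk} and Proposition \ref{p:hull}, the graph is therefore connected and
contains an odd cycle.

A hull of rank one is isotropic, since $Q(F,F)=0$. A hull of rank two contains no
isotropic family of rank one. Otherwise $Q$ would factor on it into two nonzero $K$-linear
forms, one of which would kill $F$ on a smaller open set, contrary to regularity.

The neighbours of a vertex $P$ lie in $W\cap P^*$. This family does not contain $P$, so
its rank is at most two. Hence $P$ has either a single neighbour of rank two, or at most two
neighbours, all of rank one. It follows that the whole graph is an odd cycle of isotropic
families $P_i$ of rank one, and Proposition \ref{p:cycle} applies.
The sets $\{x\in\Lambda:\ F(x)\in P_i(x)\}$ are nonempty and closed in $\Lambda$.
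They contain all regular points of $\Lambda$, so they cover $\Lambda$.
One of them is disjoint from all the others. This contradicts the connectedness of $\Lambda$.
\end{proof}

We will have to apply these statements to sets $E$ that contain no regular points.
Call $L_x=P_x^{**}$ the {\em label} of a regular point $x$. For any $y\in\R^2$, let $M(y)$
be the sum of the labels of all regular points of $C_y$.

\begin{lem}
\label{l:spread}
Let $E\subset\R^2$ be any set, and let $L$ be a family. Suppose that $L\subset M$
whenever $M(x+u)$ takes a single value $M$ on a set $(E\cap D)\times I$, where
$D$ is an open disc meeting $E$ and $I\subset S^1$ is an open arc.
Then $F$ belongs to $L^*$ on $E+S^1$.
\end{lem}

\begin{proof}
Finitely many labels span $M(y)$, and labels are locally constant on the open set of regular
points. So $M(y)\subset M(y')$ for all $y'$ near $y$.
If such a point $y'$ is regular, then $P_{y'}\subset M(y')^*\subset M(y)^*$ by
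Proposition \ref{p:hull}. By continuity, $F$ belongs to $M(y)^*$ at $y$.

In any nonempty open subset of $E\times S^1$, take a pair $(x,u)$ for which $\rk M(x+u)$
is maximal. The family $M(x+u)$ is the same for all nearby pairs, so it contains $L$.
Hence $F$ belongs to $L^*$ at $x+u$. This holds for a dense set of pairs, and by
continuity for all pairs.
\end{proof}

To check the hypothesis of Lemma \ref{l:spread}, we use three observations.
\begin{enumerate}
\item[(a)] Let $O$ be open, and let $D$ be an open disc meeting $\partial O$.
Then some point $x\in D\cap\partial O$ lies on the boundary of an open disc contained in
$O\cap D$. (Take the largest disc in $O$ about a point close to $D\cap\partial O$.)
For all but two $u\in S^1$, the circle $C_{x+u}$ enters this disc at $x$.
\item[(b)] For every $x$, there is a dense set of $u\in S^1$ such that regular points are
dense in $C_{x+u}$. Indeed, the pairs $(u,v)$ for which $x+u+v$ is regular form a dense open
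subset of $S^1\times S^1$. By Baire's theorem, a dense set of its fibres are dense.
\item[(c)] If $x$ is a limit of regular points of $C_y$ whose labels are constant families,
then the constant vector $F(x)$ lies in $M(y)$. Indeed, the constant vectors in $M(y)$ form
a subspace of $X$, which contains the values of $F$ at those points.
\end{enumerate}

\begin{prop}
\label{p:const}
Every label is a constant family.
\end{prop}

\begin{proof}
Suppose that a disc $E$ consists of regular points with the same label $L$.
By Lemma \ref{l:spread}, the map $F$ belongs to $L^*$ on $E+S^1$.
Proposition \ref{p:cres} shows that every nonconstant label has rank one.

Suppose that such labels exist. For each of them, say $P$, let $U_P$ be the set of regular
points with label $P$. It is the interior of the closed set on which $F$ belongs to $P$.
Hence $U_P$ and the complement of $\overline{U_P}$ have the same boundary.
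This boundary is nonempty, since $U_P$ contains no unit pair.
Let $E_0$ be the union of all these boundaries.

For an open disc $D$ meeting $E_0$, let $L(D)$ be the sum of those $P$ for which
$\partial U_P$ meets $D$, and let $Z(D)$ be the span of $F(E_0\cap D)$.
Choose $D_0$ minimizing $\rk L(D_0)+\dim Z(D_0)$, and put
$$
E=E_0\cap D_0,\qquad L=L(D_0),\qquad Z=Z(D_0).
$$
Then $L(D)=L$ and $Z(D)=Z$ for every disc $D\subset D_0$ meeting $E$.

Some set $\partial U_P\cap D_0\subset E$ separates $D_0$. A locally compact totally
disconnected set is zero-dimensional, and a zero-dimensional set cannot separate a disc
\cite[Chapters II and IV]{HW}. So $E$ contains a connected set with more than one point.

Let $M(x+u)=M$ on $(E\cap D)\times I$, as in Lemma \ref{l:spread}. We may assume that
$D\subset D_0$. Observation (a) with $O=U_P$ gives $P\subset M$ whenever $\partial U_P$
meets $D$. Thus $L\subset M$. If $\rk L\ge2$, then Lemma \ref{l:spread} contradicts
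Proposition \ref{p:cres}.

It remains to consider the case where $L=P$ is a single label, so that
$E=\partial U_P\cap D_0$. No other nonconstant label $P'$ occurs in $D_0$, because $D_0$
is connected, misses $\partial U_{P'}$ and is not contained in $U_{P'}$.
Apply (a) to the complement of $\overline{U_P}$, and then use (b) and (c).
We find that $F(x)\in M$ for a dense set of $x\in E\cap D$. Hence $P+Z\subset M$.
The family $P+Z$ has rank at least two, since $P$ is nonconstant and $Z\ne0$.
Again Lemma \ref{l:spread} contradicts Proposition \ref{p:cres}.
\end{proof}

\begin{prop}
\label{p:circles}
The set $f(\R^2)$ is covered by countably many circles and lines.
\end{prop}

\begin{proof}
Let $E_0$ be the set of points that have no neighbourhood whose image is so covered.
The image of $\R^2\setminus E_0$ is covered by countably many circles and lines.
So it is enough to show that $E_0$ is empty. Suppose that it is not.
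Choose an open disc $D_0$ meeting $E_0$ for which the span $Z$ of $F(E_0\cap D_0)$ has
minimal dimension, and put $E=E_0\cap D_0$.

If $\dim Z\le3$, then $f(E)$ lies in one circle or line. Then $f(D_0)$ is covered by
countably many circles and lines, contrary to the definition of $E_0$. So $\dim Z\ge4$.
The set $F(E\cap D)$ spans $Z$ for every disc $D\subset D_0$ meeting $E$.
In particular, $E$ contains arbitrarily close distinct points.

Let $M(x+u)=M$ on $(E\cap D)\times I$, with $D\subset D_0$.
By Proposition \ref{p:const} and observations (b) and (c), we have $F(x)\in M$ for all
$x\in E\cap D$. So $Z\subset M$. Lemma \ref{l:spread} now gives $F(E+S^1)\subset Z^\perp$.
Since $\dim Z^\perp\le3$, this contradicts Lemma \ref{l:two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:five}]
Any two points of $\R^n$ lie in a plane, and $\R^m\subset\R^5$. So it suffices to show that
the map $f$ considered in this section does not exist.

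Let $T$ be a closed square with side $2$. By Proposition \ref{p:circles}, the compact set
$f(T)$ is a countable union of closed sets of dimension at most one. By the sum theorem of
dimension theory, it has dimension at most one. It therefore has a finite open cover by sets
of diameter less than $1$, no three of which meet \cite[Chapters III and V]{HW}.

The preimages of these sets in $T$ contain no unit pairs. So their connected components,
which are open in $T$, have diameter at most $1$. Finitely many of these components cover $T$.
None of them meets two opposite sides of $T$, and no three have a common point.
By Lebesgue's covering theorem \cite[Chapter IV]{HW}, a square has no such cover.
\end{proof}

\end{document}
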